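\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ent}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

\title{A nearly optimal degree condition for $2$-factors with $k$ cycles\\ in Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
What minimum degree forces an $n$-vertex Hamiltonian graph to have a $2$-factor with exactly $k$ cycles? This question goes back to Faudree, Gould, Jacobson, Lesniak and Saito, and the best bound in the literature is $n^{1-\varepsilon}$. For every fixed $k\ge2$ we determine the answer up to a factor which grows more slowly than any iterated logarithm: minimum degree $2^{O(\log^*n)}\log n$ is sufficient, and $(1-o(1))\log_2n$ is necessary. For regular graphs the logarithm disappears and degree $2^{O(\log^*n)}$ is enough. Behind both upper bounds is a counting theorem with no degree assumption: an $n$-vertex digraph without a cycle factor consisting of exactly $k$ cycles has at most $2^{O(n\log^*n)}$ Hamilton cycles.
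\end{abstract}

\section{Introduction}

Dirac's theorem \cite{Dirac} says that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. A Hamilton cycle is the simplest example of a \emph{$2$-factor}, that is, a collection of vertex-disjoint cycles covering all vertices. Brandt, Chen, Faudree, Gould and Lesniak \cite{Brandt} showed that when $n\ge4k$, Dirac's condition also yields a $2$-factor with exactly $k$ cycles. The graphs which show that $n/2$ cannot be lowered are not Hamiltonian. This led Faudree, Gould, Jacobson, Lesniak and Saito \cite{Faudree} to conjecture that for Hamiltonian graphs the constant $1/2$ can be reduced.

S\'ark\"ozy \cite{Sarkozy} proved the conjecture, and DeBiasio, Ferrara and Morris \cite{DFM} brought the bound down to $(2/5+\varepsilon)n$. Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS} then showed that $o(n)$ suffices. They suggested that even a constant depending on $k$ might do, and asked what happens if one starts from a $2$-factor with fewer than $k$ cycles. Recently Espuny D\'iaz, Gir\~ao, Granet and Kronenberg \cite{EGGK} proved that $n^{1-\varepsilon}$ suffices, also in this more general setting and for $k$ growing polynomially with $n$. The last two proofs rely on blow-ups of short cycles and on copies of $C_4$ respectively, neither of which need exist once the degree is much smaller than $\sqrt n$.

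For fixed $k$ we solve the problem up to a very slowly growing factor. All logarithms are in base $2$, and $\log^*n$ is the number of times one has to take the logarithm of $n$ to obtain a number which is at most $1$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$, and for each $k$ a constant $C_k$, with the following property. Let $G$ be an $n$-vertex graph which is Hamiltonian, or more generally has a $2$-factor with at most $k$ cycles. Suppose that
\begin{enumerate}
\item[(i)] $\delta(G)\ge C_kC^{\log^*n}\log n$, or
\item[(ii)] $G$ is regular of degree at least $C_kC^{\log^*n}$.
\end{enumerate}
Then $G$ has a $2$-factor with exactly $k$ cycles.
\end{thm}

A short construction (Proposition~\ref{prop:lower}) shows that the factor $\log n$ in (i) is needed for every $k\ge2$. So (i) is tight up to the factor $C^{\log^*n}$, which we have not been able to remove, and by (ii) regular graphs behave quite differently from general ones.

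The degree assumptions are used only to show that Hamilton cycles can pass through some part of the graph in many ways. The rest of the argument works for digraphs and gives the following result. A \emph{cycle factor} is a collection of vertex-disjoint directed cycles covering all vertices.

\begin{thm}\label{thm:count}
There is an absolute constant $C$, and for each $k$ a constant $C_k$, such that every $n$-vertex digraph with at least $(C_kC^{\log^*n})^n$ Hamilton cycles has a cycle factor with exactly $k$ cycles.
\end{thm}

\subsection{An overview of the proof}

Call a path \emph{splittable} if its vertex set can be partitioned into a path with the same first and last vertices and a cycle of length at least $3$. We aim for a Hamilton cycle with many disjoint splittable subpaths, since we can then raise the number of cycles one at a time.

As in \cite{EGGK}, we move between Hamilton cycles using a theorem of Thomassen. In Section~\ref{sec:degrees} we use it to find sets $U,W$ joined by very many perfect matchings, each of which extends to a Hamilton cycle. An entropy argument (Section~\ref{sec:entropy}) reduces to the case where these matchings lie in a graph of bounded degree and large girth. This is the only source of $\log^*n$. A rank argument (Section~\ref{sec:aux}) then lets us extend many of them using the same system of paths.

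In Section~\ref{sec:moves} we show that a typical one of the resulting Hamilton cycles has many short alternating cycles in ``general position''. Switching along one of them can change the number of cycles by a lot. In Section~\ref{sec:control} we wire many of them together into gadgets, each of which can merge two cycles into one. We then use further alternating cycles, chosen at random, to make every cycle pass through a gadget.

\section{Preliminaries}

We use Chernoff's bound, the bounded differences inequality, Harris's inequality, the local lemma and basic properties of the entropy $\Ent$ in their standard forms. We also need the following two results. The second follows from Seymour's bound on the number of vertices needed to meet all directed cycles in terms of their fractional packing number.

\begin{thm}[Thomassen \cite{Tho97}; see also \cite{EGGK}]\label{thm:tho}
Let $H$ be a Hamilton cycle of a graph $G$ and let $S$ be a non-empty set of vertices, no two of them consecutive on $H$. If every $H$-neighbour of a vertex of $S$ is joined to $S$ by an edge outside $H$, then $G$ has a Hamilton cycle $H'\ne H$ with $H'-S=H-S$.
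\end{thm}

\begin{thm}[Seymour \cite{Seymour}]\label{thm:sey}
A digraph on at most $m$ vertices with no directed cycle of length at most $(\log m)^3$ can be made acyclic by deleting $o(m)$ vertices.
\end{thm}

Let $X$ be a symmetric non-negative matrix with zero diagonal and row sums at most $a$. If every principal submatrix has a row with sum at most $b$, then
\begin{equation}\label{eq:norm}
\|X\|\le2\sqrt{ab}.
\end{equation}
Indeed, removing such rows one by one writes $X=T+T^{\mathsf T}$, where $T$ has row sums at most $b$ and column sums at most $a$.

\subsection{Random sets and random walks}

The first lemma is a variant of the local lemma, proved by the usual induction.

\begin{lem}\label{lem:select}
Let $X_1,\dots,X_r$ be independent random subsets of a finite set, each of size at most $a$. Suppose that $\sum_i\PP(v\in X_i)\le\mu$ for all $v$, where $a\mu\le1/4$. Given $m\ge2$ and at most $m^2$ \emph{test sets}, there is an outcome in which the $X_i$ are pairwise disjoint and $|T\cap\bigcup_i X_i|\le3\mu|T|+3a\log m$ for each test set $T$.
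\end{lem}
\begin{proof}
Let $z(I)$ be the probability that the $X_i$ with $i\in I$ are pairwise disjoint. By induction on $|I|$, for $i\in I$,
\[z(I)\ge z(I-i)-\sum_{j\in I-i}\PP(X_i\cap X_j\ne\emptyset)\,z(I-i-j)\ge(1-2a\mu)z(I-i)\ge z(I-i)/2.\]
So conditioning on all the sets being disjoint increases the expectation of a non-negative function of $q$ of them by a factor of at most $2^q$. Put $y_i=|X_i\cap T|/a$. The conditional expectation of $2^{\sum y_i}\le\prod(1+y_i)$ is at most $\prod(1+2\EE y_i)\le2^{3\mu|T|/a}$. By Markov's inequality the bound for $T$ fails with conditional probability at most $m^{-3}$.
\end{proof}

Next we pass to a weak expander, in the spirit of Koml\'os and Szemer\'edi \cite{KS}.

\begin{lem}\label{lem:expander}
Let $m$ be large, $\ell\ge(\log m)^2$, and let $V$ be a cyclically ordered set of size at most $m$. Let $\cC$ be a family of directed cycles on $V$ with lengths between $2$ and $\ell$. Suppose that every vertex is on at most $s$ of them and at least $|V|/100>0$ vertices are on exactly $s\ge1$. Let $\rho\ge0$ be an integer with $\rho^2\le s/\ell^3$, and if $\rho>0$ assume that any two vertices lie on at most one common cycle. Then there are a non-empty $X\subseteq V$ and a family $\cC'\subseteq\cC$ of cycles inside $X$ such that:
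\begin{enumerate}
\item[(a)] every vertex of $X$ is on at least $s/\ell^2$ cycles of $\cC'$;
\item[(b)] any two vertices of a cycle of $\cC'$ are at distance more than $\rho$ in the cyclic order of $X$;
\item[(c)] let $P$ be the doubly stochastic matrix of the walk which from $x$ follows each cycle of $\cC'$ through $x$ for one step with probability $1/(2s)$, and otherwise stays at $x$. For every permutation matrix $\Pi$ and $t\ge\ell^5$, all entries of $(\Pi P)^t$ lie between $\frac1{2|X|}$ and $\frac3{2|X|}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $X\subseteq V$ let $\cC(X)$ consist of the cycles inside $X$ which satisfy (b), and let $e(X)=|\cC(X)|$. Then $e(V)\ge s|V|/(100\ell)-\rho|V|\ge s|V|/(200\ell)$. Choose a non-empty $X$ maximising $e(X)/|X|^{1+\beta}$, where $\beta=1/\log m$, and put $\cC'=\cC(X)$. We have $e(X)\ge s|X|/(400\ell)$. If $Y\subseteq X$ and $0<y=|Y|/|X|\le1/2$, then maximality gives
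\[e(X)-e(Y)-e(X\setminus Y)\ge e(X)\,y(1-y^\beta)\ge\frac{s|Y|}{800\ell\log m}.\]
At most $\rho|Y|$ cycles of $\cC'$ inside $Y$ are not in $\cC(Y)$. At most $\rho^2|Y|$ cycles of $\cC'$ inside $X\setminus Y$ are not in $\cC(X\setminus Y)$, because deleting $Y$ creates at most this many new pairs at distance at most $\rho$. So at least $s|Y|/\ell^2$ cycles of $\cC'$ meet both $Y$ and $X\setminus Y$. This gives (a).

Off the diagonal we have $PP^{\mathsf T}\ge(P+P^{\mathsf T})/2$, so $PP^{\mathsf T}$ has conductance at least $\Phi=1/(2\ell^2)$. By Cheeger's inequality \cite{SJ} its second eigenvalue is at most $1-\Phi^2/2$. Hence $(\Pi P)^t$ multiplies the norm of a vector with zero sum by at most $e^{-\ell/16}<1/(2m)$, which gives (c).
\end{proof}

\subsection{Large families of matchings}\label{sec:entropy}

Let $\cM$ be a family of matchings in $K_{n,n}$ which is closed under taking subsets. For subsets $U,W$ of the two parts, $\cM(U,W)$ denotes the set of members of $\cM$ with vertex set $U\cup W$.

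\begin{lem}\label{lem:girth}
For every positive integer $\Delta$ there is $C$ such that the following holds for all large $b$. Suppose that $|\cM(U,W)|\ge(4bC^{\log^*n})^{|U|}$ for some non-empty $U,W$. Then for some $m\ge b$ there is a subgraph $B\subseteq K_{n,n}$ with $m$ vertices in each part, maximum degree at most $\Delta$ and girth at least $(\log\log m)^4$, such that at least $(2^{-41}\Delta)^m$ perfect matchings of $B$ belong to $\cM$.
\end{lem}
\begin{proof}
Put $\lambda=10^4\Delta^2$, $\alpha_0=2\log\lambda+36$ and $C=4^{\alpha_0}$. Let $g(x)=\lceil\log\log x\rceil^4$ and $K(x)=2^{\lceil\log\log x\rceil^5}$. As $b$ is large, for $x\ge b$ we have $9\lambda^{g(x)}\le K(x)<x$ and $K(K(x))\le\log x$. Define $\tau(x)=0$ for $x<b$ and $\tau(x)=\tau(K(x))+1$ otherwise. This function is non-decreasing and $\tau(n)\le2\log^*n$.

Choose non-empty $U,W$ maximising $|U|^{-1}\log|\cM(U,W)|-\alpha_0\tau(|U|)$. Write $N=|U|$, $|\cM(U,W)|=2^{\alpha N}$, $K=K(N)$ and $g=g(N)$. Then $N\ge2^\alpha\ge4b$, and
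\begin{equation}\label{eq:max}
|\cM(U',W')|\le2^{\alpha|U'|}\ \text{ if }|U'|\le N,\qquad|\cM(U',W')|\le2^{(\alpha-\alpha_0)|U'|}\ \text{ if }|U'|\le K.
\end{equation}

\emph{Making the edges nearly independent.} Take a uniformly random member of $\cM(U,W)$ and reveal the partners of the vertices of $U$ in a random order. Let $h_i$ be the entropy of the $i$th partner given the order and the earlier partners. By symmetry $h_i$ is non-increasing, and $\sum h_i=\alpha N$. Let $a=\lfloor N/2\rfloor$ and $q=N-a$. By \eqref{eq:max}, $h_1+\dots+h_a\le\alpha a+N$. Hence $h_{a+1}\le\alpha+3$ and $\sum_{i>a}h_i\ge(\alpha-2)q$. Condition on the first $a$ vertices and their partners, and let $M$ be the remaining random matching, of size $q$. The two quantities
\begin{equation}\label{eq:ent}
\alpha q-\Ent(M)\qquad\text{and}\qquad\sum_u\Ent(M(u))-\Ent(M)
\end{equation}
are always non-negative, and their sum is at most $7q$ on average. Fix a conditioning for which both are at most $7q$. Give each edge $e$ the weight $x_e=\PP(e\in M)$.

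\emph{Removing small dense pieces.} As long as possible, delete the edges of a subgraph on at most $K$ vertices in which all weighted degrees are at least $1/\lambda$. Call these subgraphs \emph{pieces}. Each vertex is in at most $\lambda$ pieces. Let $Z$ be the number of edges of $M$ in pieces. We can specify $M$ by giving the vertices covered by these edges, the piece used at each of them, the matching in each piece, and the remaining matching. So by \eqref{eq:max},
\[\Ent(M)\le2q+\alpha q-(\alpha_0-2\log\lambda)\EE Z.\]
Thus $\EE Z\le q/4$ and $\PP(Z\le q/2)\ge1/2$.

Let $f$ be a random function whose values $f(u)$ are independent and distributed as $M(u)$. The second quantity in \eqref{eq:ent} is the relative entropy of $M$ with respect to $f$. So an event which has probability at least $1/2$ for $M$ has probability at least $2^{-2(7q+1)}\ge2^{-16q}$ for $f$. Apply this to the event of containing a member of $\cM$ of size at least $q/2$ with no edge in a piece. There are at most $4^q$ possible vertex sets, so we obtain sets $U',W'$ of size $m\ge q/2\ge b$ with
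\begin{equation}\label{eq:weight}
\sum_{M'}\prod_{e\in M'}x_e\ge2^{-18q}\ge2^{-36m},
\end{equation}
where $M'$ runs over the members of $\cM(U',W')$ with no edge in a piece.

Let $X$ be the weighted adjacency matrix of the undeleted edges on $U'\cup W'$. Its entries are less than $1/\lambda$ and its norm is at most $1$. By \eqref{eq:norm} its principal submatrices of order at most $K$ have norm at most $2/\sqrt\lambda$. If $\|v\|_1\le1$, then each of $v$ and $Xv$ has Euclidean norm at most $\sqrt{2/K}$ outside its $K/2$ largest coordinates. Hence $\|Xv\|_2\le2\|v\|_2/\sqrt\lambda+3/\sqrt K$. Since $K\ge9\lambda^g$, induction shows that a product of $i\le g$ copies of $X$ and any number of permutation matrices has all entries at most $(3/\sqrt\lambda)^i$.

\emph{Sparsifying.} Form $B$ by taking each undeleted edge between $U'$ and $W'$ independently with probability $\Delta x_e/2\le1/2$. Condition on $M'\subseteq B$, for some $M'$ of positive weight in \eqref{eq:weight}. By Markov's inequality each vertex has degree at most $\Delta$ with probability at least $1/2$. At least half of the edges of any cycle lie outside $M'$, so the expected number of cycles shorter than $g$ is at most
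\[2m\sum_{j\ge4}2^j\Big(\frac{3\Delta}{2\sqrt\lambda}\Big)^{j/2}\le m.\]
By Harris's inequality, and since $1-y\ge4^{-y}$ for $0\le y\le1/2$, the graph $B$ has maximum degree at most $\Delta$ and girth at least $g$ with conditional probability at least $4^{-m}\cdot4^{-m}$. Summing over $M'$, some such $B$ contains at least $16^{-m}(\Delta/2)^m2^{-36m}$ of the matchings $M'$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:count}}

We view the arcs of a digraph as the edges of a bipartite graph between tails and heads. The sets of arcs which are contained in a Hamilton cycle then form a family $\cM$ of matchings, closed under taking subsets. The next result implies Theorem~\ref{thm:count}, by taking $U$ and $W$ to be the whole vertex set.

\begin{thm}\label{thm:tech}
There is an absolute constant $C$, and for each $k$ a constant $C_k$, such that the following holds. If an $n$-vertex digraph satisfies $|\cM(U,W)|\ge(C_kC^{\log^*n})^{|U|}$ for some non-empty $U,W$, then it has a Hamilton cycle with $k$ disjoint splittable subpaths.
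\end{thm}

We prove it in the next three subsections.

\subsection{Constructing an auxiliary digraph}\label{sec:aux}

Fix $\Delta=2^{4300}$ and apply Lemma~\ref{lem:girth} with $b$ large in terms of $k$. We obtain a graph $B$, whose parts we again call $U,W$, and whose part size $m$ is as large as we like. Different matchings of $B$ may extend to Hamilton cycles in different ways. To deal with this we use the fact that Hamiltonicity has small rank over $\mathbb F_2$ (see \cite{RS,CKN}), in the manner of the representative sets of \cite{BCKN}.

Deleting a member of $\cM(U,W)$ from a Hamilton cycle which contains it leaves $m$ paths, possibly trivial. They define a bijection $\sigma:W\to U$, which we call \emph{realisable}. A perfect matching $M:U\to W$ completes these paths to a Hamilton cycle exactly when $\sigma\circ M$ has one cycle. Fix $u_0\in U$. If $\sigma\circ M$ has $c$ cycles, then
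\[2^{c-1}=\sum_{u_0\in X\subseteq U,\ Y\subseteq W}\mathbf 1[M(X)=Y]\cdot\mathbf 1[\sigma(Y)=X].\]
So the matrix which records, for $M\in\cM(U,W)$ and realisable $\sigma$, whether $c=1$ has rank at most $4^m$ over $\mathbb F_2$. Every row is non-zero, and hence is non-zero in one of at most $4^m$ basis columns. Therefore a single system of paths is completed by at least $(2^{-43}\Delta)^m=\Delta^{0.99m}$ perfect matchings of $B$.

Let $Q$ be the digraph, possibly with loops, whose vertices are these paths and whose arcs are the edges of $B$. It has $m$ vertices and at least $\Delta^{0.99m}$ Hamilton cycles. It suffices to find a Hamilton cycle of $Q$ with $k$ disjoint splittable subpaths.

Given a Hamilton cycle $H=v_1\dots v_m$ of $Q$, we use a directed version of the auxiliary graph of \cite{BJPS}. The vertices of $A(H)$ are the elements of $\mathbb Z_m$, which we call \emph{points}, and $x\to y$ is an arc if $x\ne y$ and $v_xv_{y+1}$ is an arc of $Q$. The underlying multigraph of $A(H)$ is $B$ with the edges of $H$ contracted, so its girth is at least $(\log\log m)^4/2$.

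A \emph{move} is a directed cycle $\kappa$ of even length in $A(H)$, and $\kappa(x)$ denotes the successor of $x$ on it. To \emph{apply} $\kappa$ is to replace $v_xv_{x+1}$ by $v_xv_{\kappa(x)+1}$ for every point $x$ of $\kappa$. Applying disjoint moves gives a cycle factor. Identifying $x$ with $v_x$, one traverses this factor by walking along $H$, and on reaching a point $x$ of an applied move, \emph{jumping} to $\kappa(x)$ and resuming just after it. We call $x$ the \emph{take-off} and $\kappa(x)$ the \emph{landing} of the jump.

\begin{defn}
Partition $\mathbb Z_m$ into intervals, called \emph{cells}. A family of disjoint moves is \emph{$(\ell,s)$-linear} if each move has at most $\ell$ points, all in different cells, any two cells meet at most one common move, and each cell meets at most $s$ moves. It is \emph{rich} if at least $1/100$ of the cells meet exactly $s$ moves.
\end{defn}

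From now on $\ell_0=\lceil\log m\rceil^3$, $\ell=\ell_0^6$ and $s=\ell^{720}$.

\subsection{Finding many moves}\label{sec:moves}

\begin{lem}\label{lem:moves}
For some Hamilton cycle $H$ of $Q$ and some partition into cells there is a rich $(\ell,s)$-linear family of moves.
\end{lem}
\begin{proof}
Put $L=s^2$, $r=s\ell$, $g=2\lceil2\log L\rceil$ and $j=100g$. Note that $g$ and $j$ are $O(\log\log m)$. We start all Hamilton cycles at the same vertex $v_1$, and split $1,\dots,m$ into cells of length $L$, the last one possibly shorter. Let $\Gamma$ be a graph on the cells with maximum degree at most $r$. Two points \emph{conflict} if their cells are equal or adjacent in $\Gamma$. A point $x$ is \emph{dirty} if it conflicts with some $y\le x-j$ such that the heads $v_{x+1}$ and $v_{y+1}$ are within distance $4g$ in $B$. We first find $H$ such that
\begin{enumerate}
\item[(H1)] every set of at least $m/2$ points contains a subdigraph of $A(H)$ with minimum out-degree at least $22$;
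\item[(H2)] for every $\Gamma$, at most $m/10$ points are dirty.
\end{enumerate}

To count the cycles violating (H1), choose the sets of tails and heads of the arcs $v_xv_{x+1}$ with $x$ in an offending set, in at most $4^m$ ways, and the other arcs of $H$, in at most $\Delta^{m/2}$ ways. Now match the chosen tails to the chosen heads one at a time. At each stage some unmatched tail has at most $22$ unmatched neighbours in $B$, and we choose the partner of the first such tail. So there are at most $88^m\Delta^{m/2}$ such cycles.

For (H2), note that a graph of minimum degree at least $3$ on at most $2\Delta^j$ vertices has a cycle of length $O(j)$, so is not a subgraph of $B$. Apply the adjacency matrix of $Q$ to a coordinate vector $j$ times. All supports have size at most $\Delta^j$, so \eqref{eq:norm} shows that at most $(8\Delta)^{j/2}$ walks of length $j$ join two given vertices of $Q$. To count the cycles violating (H2), choose $\Gamma$, in at most $m^{r\lceil m/L\rceil}\le2^m$ ways, and a set $I$ of at least $m/(10j)$ dirty points pairwise at least $j$ apart, in at most $2^m$ ways. Then choose $v_2,v_3,\dots$ in order. For $x\in I$, the vertices $v_1,\dots,v_{x-j+1}$ leave at most $2(r+1)L\Delta^{4g}\le\Delta^{5g}$ possibilities for $v_{x+1}$. So the $j$ steps ending at $v_{x+1}$ can be made in at most $\Delta^{5g}(8\Delta)^{j/2}\le\Delta^{0.6j}$ ways. In total there are at most $4^m\Delta^{0.96m}$ such cycles. Hence some $H$ satisfies (H1) and (H2).

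For each interval $\{ij+1,\dots,ij+2j\}\cap\{1,\dots,m\}$, $i\ge0$, consider all directed paths in $A(H)$ of length at most $2g$ joining two of its points. By the girth condition there is at most one for each ordered pair. Their union has at most $8j^2g$ arcs, so it is a forest, and we can destroy all these paths by deleting fewer arcs than the interval has points. Let $A'$ be the result of doing so for all the intervals. At most $2m$ arcs were deleted.

Take a maximal $(\ell,s)$-linear family and suppose it is not rich. Let $\Gamma$ join two cells if they meet a common move. Discard the points of the moves, the points of cells meeting $s$ moves, the dirty points, and the points which lost more than $20$ out-arcs. The remaining set $Y$ has size at least $3m/4$, and
\begin{equation}\label{eq:short}
\text{the ends of a directed walk in $A'[Y]$ of length between $1$ and $2g$ do not conflict.}
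\end{equation}
Indeed, such a walk is a path, its ends differ by at least $j$, and the larger end is not dirty. We will find an even closed walk in $A'[Y]$ of length at most $\ell$ in which no two positions hold conflicting points. As a point conflicts with itself, this walk is a move. It can be added to the family, which is a contradiction.

Let $A^*$ be the digraph on $Y$ whose arcs are the directed paths of length $g$ in $A'[Y]$. Take a maximal family of arc-disjoint cycles of $A^*$ of length at most $\ell_0$, subject to each point being on at most $2^g$ of them. We claim that at least $|Y|/100$ points are on exactly $2^g$. If not, delete these points and the arcs of the family. No cycle of length at most $\ell_0$ remains, so by Theorem~\ref{thm:sey} the remaining digraph has an acyclic set of at least $m/2$ points. By (H1) this set contains a subdigraph of $A'$ with minimum out-degree at least $2$. By the girth condition each of its points has at least $2^g$ out-neighbours in $A^*$ within its vertex set, and has lost fewer than $2^g$ of them. This contradicts acyclicity.

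Apply Lemma~\ref{lem:expander} to this family, with $\ell_0,2^g,0$ in place of $\ell,s,\rho$, and let $t=\ell_0^5$. Choose a closed walk of length $2t+1$ with probability proportional to the product of its transition probabilities. By (c), the law of any $t+1$ cyclically consecutive steps is at most $3$ times their law in the stationary walk. Call a step \emph{proper} if the walk does not stay put. With probability $1-o(1)$ there is a proper step. A proper step is a path of length $g$ in $A'[Y]$, and by its points we mean all but the last.

In the stationary walk, consider the event that the steps at given times $i<i'$ are proper and that the next proper step after $i'$ has a point conflicting with a point of step $i$. Given the walk before step $i'$, there are at most $g(r+1)L$ candidates for that point. Each is reached from the current position by at most one path of length less than $2g$, and so determines step $i'$. The event therefore has probability at most $g(r+1)L2^{-g}=o(t^{-2})$. So there is a non-trivial closed walk in which this never happens within $t+1$ consecutive steps. Any two of its steps lie within $t+1$ consecutive ones. Hence points of non-consecutive proper steps do not conflict, and \eqref{eq:short} deals with all other pairs. The resulting walk in $A'[Y]$ has length at most $(2t+1)g\le\ell$, and this length is even because $g$ is.
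\end{proof}

\subsection{Controlling the number of cycles}\label{sec:control}

The following lemma completes the proof of Theorem~\ref{thm:tech}. Its gadgets play the role of the comparators used in \cite{DMMPS}, and we connect them by random walks, following an idea of Broder, Frieze and Upfal \cite{BFU}.

\begin{lem}\label{lem:control}
If some Hamilton cycle $H$ of $Q$ has a rich $(\ell,s)$-linear family of moves, then $Q$ has a Hamilton cycle with $k$ disjoint splittable subpaths.
\end{lem}

The proof takes up the rest of this subsection. Put
\[t=\ell^5,\qquad w=\ell^6,\qquad\eta=w^{-20},\qquad\text{so that }s=w^{120}.\]
Regard the moves as cycles on the cells and apply Lemma~\ref{lem:expander} with $\rho=20w$. Keep only the moves it provides, and merge each cell outside $X$ into the preceding cell of $X$. Label the cells cyclically by $\mathbb Z_N$. All distances, including those between points, are now measured in cells. Each cell meets between $s/\ell^2$ and $s$ moves, so $s/\ell^2\le N\le m$, and the points of a move are more than $20w$ apart.

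Let $T(c)$ be the set of cells other than $c$ which meet a move through $c$. We repeatedly use the following consequence of linearity: for any set $\Sigma$ of cells, at most $|\Sigma\cap T(c)|$ moves through $c$ meet $\Sigma\setminus\{c\}$.

\subsubsection{Ports and switches}

Mark each cell independently with probability $\eta$. A \emph{port} is a marked cell with no other mark within distance $5w$. A move through $c$ is an \emph{exit} from $c$ if its jump from $c$ lands in the cell $\pi-2$ for some port $\pi$, and its \emph{remaining} points (all but these two) are more than $3w$ from every port.

Each move through $c$ is an exit with probability at least $\eta/2$. Consider the number of exits from $c$ and the number of cells of $T(c)$ within $6w$ of a mark. Both depend on at most $13w\ell s$ marks, each of which has an effect of at most $13w$. By the bounded differences inequality and Chernoff's bound, we can fix $R\le2\eta N$ ports so that every cell $c$ has at least $w^{99}$ exits, and at most $\eta w^2s$ cells of $T(c)$ are within $6w$ of a port. Keep exactly $w^{99}$ exits from each $c$, and let $T'(c)$ be the set of cells containing their remaining points. The sets $T(c)$ and $T'(c)$ will be our test sets.

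There are at least $Ns/\ell^3$ moves, and at least half of them are more than $5w$ from every port. Choose $R+k\le3\eta N$ of the latter independently and uniformly, and call them \emph{switches}. Apply Lemma~\ref{lem:select}, with $a=w^2$ and $\mu=\eta w^2$, to the sets of cells within $6w$ of each switch. We get an outcome in which these sets are disjoint and their union meets each test set $T$ in at most $3\eta w^2|T|+w^3$ cells.

The ports and the points of the switches are called \emph{terminals}. They are pairwise more than $5w$ apart. If $\Sigma_1$ is the set of cells within $6w$ of a terminal and $\theta=\eta w^3$, then
\begin{equation}\label{eq:thin}
|\Sigma_1\cap T(c)|\le\theta s\quad\text{for every cell }c.
\end{equation}

\subsubsection{Linking}

A \emph{link} from a terminal $a$ to a terminal $b$ is a route which walks along $H$ and makes some jumps. It starts just after $a$, or at the first point of $a$ if $a$ is a port, and ends on reaching $b$. Assign the ports to $R$ different switches. For each switch $x_1x_2\dots x_h$ we want links
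\begin{itemize}
\item from $x_i$ to $x_{i+1}$ for $2\le i\le h-1$;
\item from $x_1$ to the point $x_1$ of the next switch, in a fixed cyclic order of the switches;
\item from its port to $x_2$ if it has a port, and from $x_h$ to $x_2$ otherwise.
\end{itemize}
Each terminal is the start of at most one link and the end of at most one link.

Consider the random walk on cells which from $c$ advances to $c+1$, and then either jumps, using each move through $c+1$ with probability $1/(2s)$, or remains in $c+1$. Its matrix has the form $\Pi P$. For the link from $a$ to $b$, run this walk for $3t$ steps from the cell of $a$, conditioned on finishing in the cell preceding $b$, and then walk on to $b$. The link makes at least one jump. Its \emph{runs}, the maximal stretches without a jump, meet at most $3t+2\le w/4$ cells each. By Lemma~\ref{lem:expander}(c), at the cost of a factor $3$ in probability we may replace
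\begin{itemize}
\item the first $2t$ steps by the unconditioned walk from $a$; or
\item the last $2t$ steps by the unconditioned reversed walk from $b$; or
\item the first $t$ and last $t$ steps by two such walks, independent of each other.
\end{itemize}
In either direction, a step uses any given move with conditional probability at most $1/(2s)$.

The \emph{new points} of a link are the points of the moves it uses, other than its take-offs and its last landing, listed with multiplicity. The link is \emph{valid} if its new points are more than $5w$ from each other and from all terminals. We check that this has probability $1-o(1)$. Note that a landing which is a new point is within $w$ of the next take-off.

If a new point is within $5w$ of a terminal, then either one of the first $2t$ steps uses a move with a point other than the take-off in $\Sigma_1$, or one of the last $t$ steps uses a move with a point other than the landing in $\Sigma_1$. By \eqref{eq:thin} this has probability $O(t\theta)$. Now consider two new points within $5w$ of each other. They come from different steps $i<i'$. At most $w^3$ cells are within $6w$ of the moves used in any exposed part of the walk. If $i'\le2t$, expose the walk forwards. If $i>t$, expose it backwards, replacing the earlier point by the next take-off if it is a landing. That take-off still comes before step $i'$, as the points of a move are more than $20w$ apart. Otherwise expose the last $t$ steps and then the first $t$. In each case linearity gives a total probability of $O(tw^3/s)$.

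Next we bound the expected number of new points in a cell $v$, summed over all links. Consider the unconditioned forward walks. Their possible first take-offs at step $i$ lie in distinct cells of $\Sigma_1$. So by \eqref{eq:thin}, the expected number of first jumps at step $i$ whose move has a point other than the take-off in $v$ is at most $\theta$. As the matrix is doubly stochastic, at any time the expected number of walks which have already jumped and are in a given cell is at most $3t\theta$. Hence at each step the expected number of later jumps using a move through $v$ is at most $s\ell\cdot3t\theta/(2s)$. The same holds for the reversed walks, with landings in place of take-offs. Altogether we expect at most $30\ell t^2\theta\le w^2\theta$ new points in $v$.

Choose the links independently, each conditioned on being valid. Apply Lemma~\ref{lem:select}, with $a=w^3$ and $\mu=\eta w^7$, to the sets of cells within $5w$ of the new points of each link. Call the terminals and the new points \emph{centres}. In the outcome we obtain, the centres are pairwise more than $5w$ apart, and the bounds for the test sets give the following for every cell $c$.
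\begin{enumerate}
\item[(P1)] All but $s/w^{12}$ moves through $c$ have all their points outside $c$ more than $3w$ from every centre.
\item[(P2)] All but $w^{87}$ exits from $c$ have all their remaining points more than $3w$ from every centre.
\end{enumerate}

Every run starts or ends at a centre. The \emph{core} of a centre is the interval consisting of its cell and the cells of these runs. Its \emph{site} is the core together with one more cell on each side. Call the moves used by the links \emph{link moves}. All points of switches and link moves lie in cores. In a given core they are, in this order and in different cells, some of the following: the last landing of a link, the centre, and a take-off. In particular all these moves are distinct.

Let $F_0$ be the cycle factor obtained by applying the link moves, but not the switches. It contains every link. If $F_0$ enters a core along $H$, then either it has reached a port, or it jumps once, lands in the last cell of another core and leaves that core.

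\subsubsection{Leading most cycles to ports}

A cell is \emph{near} a site if it is within $w+2$ of it. Two cells are \emph{close} if they are within $w+2$ of each other, or if they are near two sites (possibly equal) which meet a common link move. Each cell is close to at most $w^2$ cells. Two points \emph{interfere} if some cell is close to both of their cells. A point more than $3w$ from every centre interferes only with points within $2w+4$ of it.

A move is \emph{usable} if it avoids the cores and no two of its points interfere. It is \emph{admissible} if it also avoids the sites. By (P1), (P2) and linearity, each cell outside the cores meets at least $s/(2\ell^2)$ usable moves, and each cell outside the sites meets at least $s/(2\ell^2)$ admissible moves and has at least $w^{99}/2$ admissible exits.

Two moves are \emph{compatible} if they have no points in equal or adjacent cells. Put $p=1/(6\ell s)$, and choose a set $\cJ$ of pairwise compatible admissible moves with probability proportional to $p^{|\cJ|}$. Suppose we know, for some moves, whether they belong to $\cJ$. Then any other admissible move belongs to $\cJ$ with conditional probability at most $p$. If it is compatible with the known members of $\cJ$, this probability is at least $(1-3\ell sp)p/(1+p)\ge p/3$.

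Let $\cE$ be the event that any $w$ consecutive cells outside the sites contain a point of a move in $\cJ$. Exposing such cells one by one shows that $\cE$ fails with probability at most $m(1-1/(36\ell^3))^w=o(1)$.

For a point $x$ outside the cores, the \emph{leg} from $x$ follows $F_0$ from just after $x$ until it reaches a port or a point of a move in $\cJ$. On $\cE$, a leg jumps at most once, and all the cells it meets, as well as their neighbours, are close to the cell of $x$. The \emph{trajectory} of $x$ begins with the leg from $x$. Whenever a leg ends at a point $y$ of some $\kappa\in\cJ$, the trajectory continues with the leg from $\kappa(y)$. A usable move through $c$ is \emph{good for $c$} if the trajectories of its points outside $c$ reach distinct ports, each within $w^{22}$ legs.

\begin{claim}
We can choose $\cJ$ so that $\cE$ holds and, for every cell $c$, at most $w^{60}$ usable moves through $c$ are not good for $c$.
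\end{claim}
\begin{proof}
Fix $c$. We perform $\ell$ \emph{trials}, gradually exposing $\cJ$. In a trial we pick a uniformly random move through $c$. If it is usable, we follow the trajectories of its points outside $c$ for up to $w^{22}$ legs each. At each point we reach, we expose whether its move, if there is one, belongs to $\cJ$. We abandon the trial if a leg reveals that $\cE$ fails.

The \emph{known points} are the points outside $c$ of the moves picked so far, and all points of the members of $\cJ$ found so far. There are never more than $w^{23}$ of them, so the points interfering with them lie in at most $w^{27}$ cells. An \emph{accident} occurs if a newly known point interferes with a previously known one, where we disregard the point at which a member of $\cJ$ has just been found. The trial stops and \emph{fails} if there is an accident, or if a trajectory completes $w^{22}$ legs without reaching a port. By linearity, given all earlier trials, an accident has probability at most
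\[w^{27}\ell^2/s+\ell w^{22}\cdot w^2\cdot w^{27}p\le w^{-68}.\]

Suppose that we are about to follow the leg from $y$ and that the current trial has had no accident. Then $y$ does not interfere with the start of any leg followed before. So no cell close to that of $y$ has been visited, and no such cell contains a known point other than $y$. In particular this leg cannot end at a previously found move or a previously reached port. It follows that on $\cE$, a usable move whose trial does not fail is good for $c$.

Suppose in addition that this is not the first leg of its trajectory, so that $y$ belongs to a move in $\cJ$. Follow $F_0$ from just after $y$. Unless a port comes first, we reach a first cell $c'$ which is outside the sites and neither equal nor adjacent to the cell of $y$. The leg cannot end before $c'$. All but $w^{27}$ of the admissible exits from $c'$ have no point outside $c'$ interfering with a known point. These exits are unexposed and compatible with all members of $\cJ$ found so far, and at most one of them can be in $\cJ$. So with conditional probability at least $(w^{99}/4)(p/3)=1/(72\ell w^{21})$ one of them is in $\cJ$, in which case the next leg reaches a port. Hence the second kind of failure has probability at most $\ell e^{-w/(80\ell)}$.

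Thus all $\ell$ trials fail with probability at most $(w^{-60}/2)^\ell$. On the other hand, given any $\cJ$ for which $\cE$ holds and more than $w^{60}$ usable moves through $c$ are not good, they all fail with probability at least $(w^{60}/s)^\ell=w^{-60\ell}$. So such $\cJ$ have total probability at most $2^{-\ell}=o(1/m)$, and a union bound over $c$ proves the claim.
\end{proof}

\subsubsection{Merging the cycles}

Let $F_1$ be obtained from $F_0$ by applying $\cJ$. Call a cycle of $F_1$ \emph{stray} if it contains no point of a switch. A stray cycle contains no port and no link, and it makes at least one jump. Whether this jump uses a link move or a member of $\cJ$, the cell after its landing is outside the cores, meets no move of $\cJ$, and lies entirely on the cycle. Choose such a cell $c$ for each stray cycle.

Independently for each chosen $c$, pick a uniformly random move which is good for $c$. There are at least $s/w$ options, none of which has been applied. Let $X_c$ be the set of ports reached by the trajectories of its points outside $c$.

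Fix a port $\pi$. The points of unapplied moves whose trajectories reach $\pi$ within $w^{22}$ legs lie on one path of $F_1$, which meets at most $w^{25}$ cells. Let $c'$ be one of these cells. A move through $c'$ which is good for a chosen cell has exactly one point on a stray cycle. So it is good for only one chosen cell, and it is not good for $c'$. By the Claim,
\[\sum_c\PP(\pi\in X_c)\le w^{25}\cdot w^{60}\cdot w/s=w^{-34}.\]
By Lemma~\ref{lem:select} we can make the sets $X_c$ disjoint. Apply the picked moves to obtain $F_2$.

Every cycle of $F_2$ contains a point of a switch. To see this, note that the trajectories just considered end at distinct ports, so none of them is interrupted by a picked move. A new jump therefore either leads straight to a port, or leads once around a stray cycle to another jump of the same move, which leads to a port. The cycles without new jumps are cycles of $F_1$ which were not stray.

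One cycle of $F_2$, the \emph{spine}, passes through the points $x_1$ of all the switches. For each switch $x_1\dots x_h$, the factor also contains a path $x_2,x_3,\dots,x_h$ formed by links. Suppose we apply this switch. Since $h$ is even, the route arriving at $x_1$ now visits $x_1,x_3,\dots,x_{h-1}$ and resumes after $x_h$. The route arriving at $x_2$ visits $x_2,x_4,\dots,x_h$ and resumes after $x_1$. So if $x_1$ and $x_2$ were on different cycles, these two cycles merge into one.

For every cycle other than the spine, apply one switch which it meets. This produces a Hamilton cycle. Each of the $k$ switches without a port had a cycle of $F_2$ to itself, so it has been applied. The subpath from $x_1$ to $x_1+1$ then consists of these two vertices and the vertices of that cycle, of which there are at least $3t$. These $k$ subpaths are disjoint and splittable. This proves Lemma~\ref{lem:control}, and with it Theorems~\ref{thm:tech} and~\ref{thm:count}.\qed

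\subsection{From large degrees to many matchings}\label{sec:degrees}

Let $H_0$ be a Hamilton cycle of an $n$-vertex graph, and let $S$ be a non-empty set of vertices at pairwise distance at least $3$ on $H_0$. Let $E$ be the set of \emph{ends} of the paths of $H_0-S$, and let $G'$ consist of $H_0$ and all edges between $E$ and $S$. Since $G'-S$ has $|S|$ components, every Hamilton cycle of $G'$ contains $H_0-S$. We may therefore identify it with the two-to-one map $f:E\to S$ which sends each end to its neighbour in $S$ on the cycle.

\begin{lem}\label{lem:degrees}
Let $d\ge3$ be an integer. Suppose that in $G'$ either
\begin{enumerate}
\item[(i)] every end has at least $d(\log n+2)$ neighbours in $S$, or
\item[(ii)] every end has at least $d$ neighbours in $S$ and every vertex of $S$ has degree at most $40d$.
\end{enumerate}
Then there are non-empty $U\subseteq E$ and $W\subseteq S$ such that more than $(10^{-7}\sqrt d)^{|U|}$ perfect matchings between $U$ and $W$ extend to Hamilton cycles of $G'$.
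\end{lem}
\begin{proof}
We first find a non-empty family $\cF$ of Hamilton cycles and a set of \emph{active} ends, each with a list $\Lambda(u)$ of $d$ neighbours in $S$, such that each vertex is in at most $40d$ lists and the following holds.
\begin{enumerate}
\item[$(*)$] Given $f\in\cF$ and an option $o(u)\in\Lambda(u)\setminus\{f(u)\}$ for each active end, there is $f'\in\cF$ obtained from $f$ by sending a non-empty set of active ends to their options.
\end{enumerate}
In case (ii), take all Hamilton cycles of $G'$, all ends and arbitrary lists, and apply Theorem~\ref{thm:tho} to the cycle $f$ together with the edges $uo(u)$.

In case (i) we proceed in rounds, starting with $S_0=S$, $E_0=E$ and the family $\cF_0$ of all Hamilton cycles. At the start of round $i$ we have $|S_i|\le n/2^i$, each end in $E_i$ has at least $d(\log n+2-i)$ neighbours in $S_i$, and each member of the non-empty family $\cF_i$ maps $E_i$ into $S_i$. In particular $|E_i|\le2|S_i|$.

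Choose a largest set of edges between $E_i$ and $S_i$ with at most $d$ at each end and at most $4d$ at each vertex of $S_i$. Consider the paths which start at an end with fewer than $d$ chosen edges and use unchosen and chosen edges alternately. Let $S_{i+1}$ be the set of vertices of $S_i$ which they reach. By maximality each of these has $4d$ chosen edges, so $|S_{i+1}|\le|S_i|/2$. An unreached end has $d$ chosen edges, all going to $S_i\setminus S_{i+1}$. We make it active, with these neighbours as its list. A reached end has at most $d$ neighbours in $S_i\setminus S_{i+1}$. Let $E_{i+1}$ be a largest set of reached ends which some member of $\cF_i$ maps into $S_{i+1}$, and let $\cF_{i+1}$ consist of the members of $\cF_i$ which do so. The other reached ends are \emph{stuck}, and for each of them we fix a neighbour $o(u)\in S_{i+1}$. By maximality no member of $\cF_{i+1}$ sends such an end to $o(u)$.

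For some $i\le\log n+1$ the set $E_i$ is empty, and we stop and put $\cF=\cF_i$. Every end is now active or stuck, and each vertex is in at most $4d$ lists. Given $f$ and options as in $(*)$, Theorem~\ref{thm:tho} gives $f'\ne f$ with $f'(u)\in\{f(u),o(u)\}$ for all ends $u$. For every $i$ and $u\in E_i$ both these vertices are in $S_i$, so $f'\in\cF$. Hence no stuck end has moved, which proves $(*)$.

Now suppose that the conclusion of the lemma fails. Let each active end choose three distinct \emph{favourites} from its list, uniformly and independently. A \emph{trap} is a perfect matching $M$ between a non-empty set $U$ of active ends and a set $W\subseteq S$ such that $M$ extends to a Hamilton cycle, each $u\in U$ is matched to a favourite, and all favourites of the ends in $U$ lie in $W$. We show that with positive probability there is no trap.

Consider a smallest trap, with $|U|=q$, and the graph joining the ends of $U$ to their favourites. By minimality this graph is connected, and each vertex of $W$ has an edge outside $M$. After deleting $M$, each component therefore has at least two vertices of $W$. So there is a spanning tree $T$ with at most $q/2-1$ edges of $M$, and $|T\cup M|\ge5q/2$.

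For each pair $(T,M)$ of this shape in the graph of lists, consider the bad event that all its edges go to favourites. It has probability at most $(3/d)^{5q/2}$ and depends on $q$ ends. A given end lies in at most $(120d)^{2q}$ trees on $2q$ vertices, and each tree allows at most $(10^{-7}\sqrt d)^q$ matchings $M$. Give each event the weight $2^q(3/d)^{5q/2}$. The events involving a given end have total weight at most
\[\sum_{q\ge1}\big(2\cdot120^2\cdot3^{5/2}\cdot10^{-7}\big)^q<1/2.\]
So the local lemma applies with these weights, and we may fix favourites with no trap.

Call an active end \emph{satisfied} if it is sent to a favourite, and take $f\in\cF$ with as many satisfied ends as possible. As there is no trap, every non-empty $W\subseteq S$ has a vertex $v$ such that each satisfied end in $f^{-1}(v)$ has a favourite outside $W$. Removing such vertices one at a time orders $S$ so that each satisfied end $u$ has a favourite preceding $f(u)$. Let this be its option, and give every other active end any favourite as its option. Take $f'$ from $(*)$. Satisfied ends stay satisfied, so by maximality only they have moved, and each one that moved went to an earlier vertex. This is impossible, since $f$ and $f'$ are both two-to-one.
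\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $G$ has a $2$-factor with $j\le k$ cycles. If $j=1$, let $H_0$ be this cycle and put $Z=\emptyset$. Otherwise delete an edge $x_iy_i$ from the $i$th cycle and add \emph{virtual} edges $y_ix_{i+1}$, with indices modulo $j$. Let $H_0$ be the resulting cycle and $Z$ the set of these $2j$ vertices.

We choose $S$ at random, as in \cite{BJ,Tho98}. Mark each vertex with probability $1/5$, and let $S$ consist of the marked vertices outside $Z$ with no other mark within distance $2$ on $H_0$. For each vertex fix $\delta=\delta(G)$ of its neighbours. In expectation at least $0.08(\delta-2k)$ of them are in $S$. By the bounded differences inequality, fewer than $\delta/20$ of them are in $S$ with probability $e^{-\Omega(\delta)}$. We can avoid all these events by a union bound in case (i), and by the local lemma in case (ii), where each of them depends on at most $25\delta^2$ others.

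Define $G'\subseteq G\cup H_0$ as in Section~\ref{sec:degrees}. Let $\beta$ be the value of $C_{3k}C^{\log^*n}$ from Theorem~\ref{thm:tech}. If the constants in Theorem~\ref{thm:main} are large enough, Lemma~\ref{lem:degrees} applies with some $d\ge(4\cdot10^7\beta)^2$, where in case (ii) we take $d=\lfloor\delta/20\rfloor$. So more than $(4\beta)^{|U|}$ perfect matchings between some sets $U$ and $W$ extend to Hamilton cycles of $G'$.

Regard $G'$ as a symmetric digraph. Orienting such a Hamilton cycle splits the matching into two parts, according to the direction in which the edges are traversed. Each part, directed from $U$ to $W$, lies in a directed Hamilton cycle. There are at most $4^{|U|}$ choices for the vertex sets of the parts, so $|\cM(U',W')|>\beta^{|U'|}$ for some non-empty $U',W'$. By Theorem~\ref{thm:tech}, $G'$ has a Hamilton cycle with $3k$ disjoint splittable subpaths, at least $k$ of which avoid $Z$.

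This cycle contains all the virtual edges and none of the edges $x_iy_i$. Exchanging the former for the latter gives a $2$-factor of $G$ with $c\le j$ cycles, which still contains those $k$ subpaths. Splitting $k-c$ of them gives a $2$-factor with exactly $k$ cycles.
\end{proof}

\section{Concluding remarks and open problems}

We now show that the logarithm in Theorem~\ref{thm:main}(i) is needed. The construction is inspired by Thomassen's digraphs of large out-degree without even cycles \cite{Tho85}.

\begin{prop}\label{prop:lower}
For all $k\ge2$ and $d\ge1$ there is a Hamiltonian graph with fewer than $6kd2^d$ vertices and minimum degree at least $d$, in which every $2$-factor has either one cycle or more than $k$ cycles.
\end{prop}
\begin{proof}
Take vertices $r_i$, $i\in\mathbb Z_{kd}$, split into $k$ cyclically ordered groups of size $d$. Associate with each $r_i$ two complete binary trees of height $d$. For each node $z$ of these trees create a vertex $a_z$, and if $z$ is not a leaf also a vertex $s_z$. These vertices belong to the group of $r_i$. Make the set $S$ of all $r_i$ and $s_z$ a clique. Join $a_z$ to $a_{z'}$ if $z,z'$ are siblings, or if they are the roots of the second tree of $r_i$ and the first tree of $r_{i+1}$. If $z$ is a leaf in a tree of $r_i$, join $a_z$ to $r_i$ and to $s_y$ for every ancestor $y$ of $z$. If $z$ is not a leaf, join $a_z$ to $s_z$ and to all $r_j$ in the next group. The bounds on the order and the minimum degree are immediate.

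The vertices $a_z$ induce a perfect matching, and each group has twice as many of them as it has vertices of $S$. So a $2$-factor consists of this matching and exactly one edge from each $a_z$ to $S$.

Suppose first that it contains all the edges $a_zs_z$. By induction on the height of $z$, it induces on the vertices of the subtree at $z$ a single path from $a_z$ to the vertex of a leaf. Indeed, the paths of the two children are joined by a matching edge, and $s_z$ joins $a_z$ to one end of the resulting path. For a root, the path must then continue to $r_i$. So the $2$-factor is a Hamilton cycle, and the same recursion shows that such a cycle exists.

Otherwise some $a_z$ uses an edge to the next group. By counting, each group sends as many such edges as it receives, so every group has a node $z$ for which $a_zs_z$ is not used. If $z$ has height $h$, the $2^h-1$ vertices $s_y$ in its subtree must use all $2(2^h-1)$ vertices $a_y$ strictly below $z$. These vertices form a union of cycles. This gives a cycle in each group, and at least one more through the $r_i$.
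\end{proof}

For fixed $k\ge2$, the least minimum degree which forces a $2$-factor with $k$ cycles in all Hamiltonian graphs on at most $n$ vertices therefore lies between $(1-o(1))\log n$ and $2^{O(\log^*n)}\log n$. We expect the lower bound to have the right order.

\begin{conj}
Theorems~\ref{thm:main} and~\ref{thm:count} hold with $C=1$.
\end{conj}

The factor $C^{\log^*n}$ arises because Lemma~\ref{lem:girth} pays a constant factor each time the problem shrinks to a roughly logarithmic size. One way to avoid this might be to prove a version of Lemma~\ref{lem:control} in which $s$ depends only on the length of the moves and not on $m$. We have also made no attempt to optimise the dependence on $k$. Could minimum degree $O(k+\log n)$ always be enough?

\end{document}
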